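\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\vx}{\mathbf{x}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\mF}{\mathbf{F}}
\newcommand{\mH}{\mathbf{H}}
\newcommand{\mI}{\mathbf{I}}
\newcommand{\mJ}{\mathbf{J}}
\newcommand{\mL}{\mathbf{L}}
\newcommand{\mS}{\mathbf{S}}
\newcommand{\mT}{\mathbf{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}

\title{A Short Proof of the Limiting Behavior of Steady States in a Sigmoidal Bounded-Confidence Model of Opinion Dynamics}
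\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the sigmoidal bounded-confidence model (SBCM) of Brooks, Chodrow, and Porter, in which a steepness parameter $\gamma$ tunes opinion dynamics on a network with zealots between linear averaging and a Hegselmann--Krause (HK) model. Their main limit theorem states that, away from the confidence bound, steady states of the SBCM accumulate only at HK steady states as $\gamma\to\infty$. We prove it in a few lines by clearing the denominator in the steady-state equation, which removes the need for uniform convergence of the update operators. An example shows that this uniform convergence can fail, and that the theorem requires the usual HK rule that a node with no neighbor within its confidence bound stays put. From the same equation, we prove that the steady state is globally unique for an explicit range of small $\gamma$, and we identify exactly which states are limits of linearly stable steady states.
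\end{abstract}

\section{Introduction}\label{sec:intro}

People tend to adjust their views towards those of their contacts, and they tend to discount views that are far from their own. Models of opinion dynamics on networks capture the first tendency by averaging. In Taylor's model \cite{taylor}, each \emph{persuadable} node moves towards a mean of the opinions around it, while some opinion sources, the \emph{zealots}, never move. Bounded-confidence models add the second tendency. In the Hegselmann--Krause (HK) model \cite{hk}, a node ignores all opinions beyond a fixed distance from its own. This makes the dynamics discontinuous.

Several authors have compared discontinuous models with smooth ones. Blondel, Hendrickx, and Tsitsiklis \cite{bht} analyzed a continuous-time HK model in which the sum of the influences on a node is not normalized, and Ceragioli and Frasca \cite{cf} related its solutions to those of smoothed systems. In the study of gene regulation, Plahte and Kj{\o}glum \cite{pk} and Duncan et al.\ \cite{duncan} related steady states of steep sigmoidal systems to those of switching systems. Unnormalized dynamics with an odd coupling function are gradient systems; see Devriendt and Lambiotte \cite{dl}, Homs-Dones et al.\ \cite{hdl}, and Sclosa \cite{sclosa}, who also discusses convexity of the energy for increasing couplings. Uniqueness of steady states for such couplings goes back to Duffin's work on nonlinear resistors \cite{duffin}.

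Brooks, Chodrow, and Porter \cite{bcp} introduced a \emph{sigmoidal bounded-confidence model} (SBCM) with a steepness parameter $\gamma$ and described its steady states at both ends of the parameter range. Their main result \cite[Theorem 3]{bcp} is that steady states that keep away from the confidence bound accumulate only at HK steady states as $\gamma\to\infty$.\footnote{We use the numbering of the arXiv version of \cite{bcp}.} Their proof, which is the only one that we know, first argues that the normalized update operators converge uniformly \cite[Lemma 1]{bcp}. It then deduces that the limit operator is continuous and combines these two facts in an $\epsilon/2$ argument.

In this paper, we show that none of these steps is needed. Each component of the update operator is a quotient, and it vanishes exactly when its numerator does. The numerator is a finite sum, so one can take the limit term by term. This is the entire proof (see Theorem \ref{thm:main}). The numerators also form the negative gradient of an energy. We use this standard fact to prove stronger forms of the two companion results in \cite{bcp}, which concern small $\gamma$ and stable states.

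One point in the statement needs care. The HK quotient is $0/0$ at a node with no neighbor within its confidence bound, and the proof in \cite{bcp} does not treat this case. We let such a node stay put, as it does in the HK model. If one instead takes the pointwise limit of the SBCM operators at such a node, as the definition in \cite{bcp} literally prescribes, the theorem is false. We give a four-node counterexample and prove what remains true under that definition. At all other nodes, the two definitions agree.

The rest of the paper has the following structure. In Section \ref{sec:model}, we recall the SBCM. In Section \ref{sec:basic}, we clear its denominators. In Section \ref{sec:limits}, we prove the results for small and large $\gamma$. In Section \ref{sec:special}, we look at two families of graphs, the first of which supplies our counterexamples. We close with a discussion in Section \ref{sec:conclusions}. A reader who wants only the main theorem needs Section \ref{sec:model}, equation \eqref{eq:balance}, and the beginning of Section \ref{sec:large}.

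\section{The sigmoidal bounded-confidence model (SBCM)}\label{sec:model}

Let $\cG$ be an undirected graph whose set $\cN$ of $n$ nodes is partitioned into persuadable nodes $\cP$ and zealots $\cZ$. We write $i\sim j$ for adjacency, and we assume that each persuadable node has a neighbor. A \emph{state} is a vector $\vx\in\R^n$ of opinions whose zealot entries have prescribed values.

Fix $\delta\ge0$. For $0\le\gamma<\infty$ and for $\gamma=\infty$, the influence functions are
\begin{equation}\label{eq:omega}
\omega_\gamma(r)=\frac{1}{1+e^{\gamma(r^2-\delta)}}\,,\qquad
\omega_\infty(r)=\begin{cases}1\,,& r^2<\delta\\ 1/2\,,& r^2=\delta\\ 0\,,& r^2>\delta\,.\end{cases}
\end{equation}
We call an edge $\{i,j\}$ \emph{short}, \emph{borderline}, or \emph{long} at $\vx$ when $(x_j-x_i)^2$ is, respectively, less than, equal to, or greater than $\delta$. With $w_{ij}=\omega_\gamma(x_j-x_i)$, the update operator $\mF_\gamma$ has the components
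\begin{equation}\label{eq:dynamics}
\frac{dx_i}{dt}=f_i(\vx)=\frac{g_i(\vx)}{s_i(\vx)}\,,\qquad
g_i(\vx)=\sum_{j\sim i}w_{ij}(x_j-x_i)\,,\qquad s_i(\vx)=\sum_{j\sim i}w_{ij}
\end{equation}
for $i\in\cP$, and $f_i=0$ for $i\in\cZ$. Let $\cX(\gamma)$ be the set of steady states (i.e., the zeros of $\mF_\gamma$).

For finite $\gamma$, equation \eqref{eq:dynamics} is the SBCM, and $s_i>0$. The case $\gamma=0$ is Taylor's model. The case $\gamma=\infty$ is the \emph{modified HK model} of \cite{bcp}, which differs from the standard one only in giving weight $1/2$ to borderline edges. In this case, $s_i=0$ exactly when all edges at $i$ are long. We call such a node \emph{secluded}, and we set $f_i=0$ for it. At every other node, $\mF_\infty$ is the pointwise limit of $\mF_\gamma$.

\section{Steady states and linear stability: Basic results}\label{sec:basic}

If $s_i>0$, then $f_i$ and $g_i$ vanish together. If $s_i=0$, then both are $0$. Therefore, for every $\gamma\in[0,\infty]$,
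\begin{equation}\label{eq:balance}
\vx\in\cX(\gamma)\quad\Longleftrightarrow\quad \sum_{j\sim i}\omega_\gamma(x_j-x_i)\,(x_j-x_i)=0\quad\text{for all } i\in\cP\,.
\end{equation}

The remainder of this section is needed only for the companion results. Let $\gamma$ be finite, let $\varphi(r)=r\,\omega_\gamma(r)$, and define the energy
\[
E(\vx)=\sum_{\text{edges }\{i,j\}}\ \int_0^{|x_j-x_i|}\varphi(r)\,dr\,,
\]
which we view as a function of the persuadable opinions. Because $\varphi$ is odd, $\partial E/\partial x_i=-g_i$, so the steady states are the critical points of $E$. Let $V\cong\R^{\cP}$ be the space of vectors that vanish on $\cZ$. The Hessian $\mH$ of $E$ has the quadratic form
\begin{equation}\label{eq:Q}
Q(\vv)=\sum_{\text{edges }\{i,j\}}\varphi'(x_j-x_i)\,(v_j-v_i)^2\,,\qquad \vv\in V\,,
\end{equation}
where
\begin{equation}\label{eq:phi}
\varphi'(r)=\omega_\gamma(r)\left[1-2\gamma r^2(1-\omega_\gamma(r))\right].
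\end{equation}

A steady state is \emph{linearly stable} if all eigenvalues of $\mJ=(\partial f_i/\partial x_j)_{i,j\in\cP}$ have negative real part. The next lemma is the criterion of \cite[Section 3]{bcp}, expressed in terms of $E$.

\begin{lm}\label{lm:stable}
At a steady state, $\mJ=-\mS^{-1}\mH$, where $\mS=\operatorname{diag}(s_i)_{i\in\cP}$. The state is linearly stable if and only if $Q$ is positive definite.
\end{lm}

\begin{proof}
Differentiate $f_i=g_i/s_i$ and use $g_i=0$ to obtain the formula. It shows that $\mJ$ is similar to the symmetric matrix $-\mS^{-1/2}\mH\mS^{-1/2}$, which is negative definite exactly when $\mH$ is positive definite.
\end{proof}

\section{Limiting behavior}\label{sec:limits}

\subsection{Small $\gamma$}

Theorem 1 of \cite{bcp} asserts that, for sufficiently small $\gamma$, there is a unique steady state, which is linearly stable and is a $C^1$ function of $\gamma$. The proof there applies the Implicit Function Theorem at $\gamma=0$, which gives uniqueness only near the steady state of Taylor's model. Convexity gives global uniqueness and an explicit range of $\gamma$.

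\begin{thm}\label{thm:small}
Suppose that each persuadable node has a path to a zealot. Let $I$ be the smallest interval that contains the zealot opinions, and let $R$ be its length. For each $\gamma\ge0$ with $2\gamma R^2<1$, the SBCM has exactly one steady state $\vx_\gamma$. This state is linearly stable, and $\gamma\mapsto\vx_\gamma$ is $C^1$.
\end{thm}

\begin{proof}
Let $B$ be the compact convex set of states with all opinions in $I$. Moving each opinion to the nearest point of $I$ increases no distance $|x_j-x_i|$, so it does not increase $E$. A minimizer of $E$ on $B$ is thus a global minimizer and hence a steady state.

Every steady state lies in $B$. Indeed, by \eqref{eq:balance}, if a persuadable node holds the largest opinion, then so do all of its neighbors. Following a path, we see that a zealot holds the largest opinion. The same is true of the smallest opinion.

By \eqref{eq:phi}, $\varphi'>0$ on $[-R,R]$. At a point of $B$, we thus have $Q(\vv)>0$ unless $\vv$ is constant along every edge, in which case $\vv=\mathbf 0$ by the hypothesis on paths. Therefore, $E$ is strictly convex on $B$, so its critical point is unique, and this point is linearly stable by Lemma \ref{lm:stable}. Because $\mH$ is invertible, the Implicit Function Theorem gives a $C^1$ curve of steady states through each $(\gamma,\vx_\gamma)$. By uniqueness, this curve is $\gamma\mapsto\vx_\gamma$.
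\end{proof}

The hypotheses in \cite{bcp} (a connected persuadable subgraph and a unique steady state at $\gamma=0$) imply ours. If no zealot were adjacent to $\cP$, every consensus on $\cP$ would be a steady state.

\subsection{Large $\gamma$}\label{sec:large}

Following \cite{bcp}, fix $a,\Delta>0$ and let
\[
\cS(a)=\left\{\vx:\ \bigl||x_i-x_j|-\sqrt\delta\,\bigr|\ge a\ \text{ for all } i\sim j\,,\ \ \|\vx\|_\infty\le\Delta/2\right\},\qquad
\hat\cX(a;\gamma)=\cS(a)\cap\cX(\gamma)\,.
\]
Given finite values $\gamma^{(\ell)}\to\infty$, let $\cA(a)$ be the set of accumulation points of the sets $\hat\cX(a;\gamma^{(\ell)})$. As in the proof in \cite{bcp}, these are the limits of states $\vx^{(\ell)}\in\hat\cX(a;\gamma^{(\ell)})$ as $\ell\to\infty$; we also allow limits along subsequences. The last assertion of the following theorem is \cite[Theorem 3]{bcp}.

\begin{thm}\label{thm:main}
Suppose that $\gamma^{(\ell)}\to\infty$, that $\vx^{(\ell)}\in\cX(\gamma^{(\ell)})$, and that $\vx^{(\ell)}\to\vx$. If no edge is borderline at $\vx$, then $\vx\in\cX(\infty)$. In particular, $\cA(a)\subseteq\hat\cX(a;\infty)$.
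\end{thm}

\begin{proof}
Let $r^{(\ell)}_{ij}=x^{(\ell)}_j-x^{(\ell)}_i$. The exponent $\gamma^{(\ell)}\bigl[(r_{ij}^{(\ell)})^2-\delta\bigr]$ in \eqref{eq:omega} tends to $-\infty$ if the edge $\{i,j\}$ is short at $\vx$ and to $+\infty$ if it is long. Consequently, for each $i\in\cP$,
\[
0=\sum_{j\sim i}\omega_{\gamma^{(\ell)}}\bigl(r^{(\ell)}_{ij}\bigr)\,r^{(\ell)}_{ij}\ \longrightarrow\ \sum_{j\sim i}\omega_\infty(x_j-x_i)\,(x_j-x_i)\,,
\]
so $\vx\in\cX(\infty)$ by \eqref{eq:balance}. The last assertion follows because $\cS(a)$ is closed and its points have no borderline edges.
\end{proof}

\begin{remark}\label{rem:secluded}
Suppose that one replaces $\mF_\infty$ by the pointwise limit of $\mF_\gamma$. Theorem \ref{thm:main} still gives $f_i(\vx)=0$ at each node that is not secluded. At a secluded node $i$, let $\rho=\min_{j\sim i}|x_j-x_i|$, and let $n_\pm$ be the number of neighbors with opinion $x_i\pm\rho$. Along any sequence of states that tends to $\vx$ as $\gamma\to\infty$, each weight at $i$ is asymptotic to $e^{-\gamma(r^2-\delta)}$, where $r$ is the current opinion difference. Hence $w_{ij}/s_i\to0$ unless $|x_j-x_i|=\rho$. The constant sequence shows that the pointwise limit of $f_i(\vx)$ is
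\[
\rho\,\frac{n_+-n_-}{n_++n_-}\,.
\]
The sequence $\vx^{(\ell)}$ shows that $n_+,n_-\ge1$, because otherwise $0=f_i(\vx^{(\ell)})\to\pm\rho\neq0$. A secluded node thus sits midway between two nearest neighbors. However, $n_+$ need not equal $n_-$ (see Section \ref{sec:star}).
\end{remark}

We now turn to stable states. Proposition 2 of \cite{bcp} asserts that their limits have no borderline edges. The argument there checks, on a single edge, an instability criterion \cite[Proposition 1]{bcp} that requires an inequality on every edge at a node. We give a complete proof, in which we borrow the test vector $\ve_i$ from that criterion, and we add a converse. Edges between zealots have no effect on the dynamics, so we discard them.

\begin{thm}\label{thm:stable}
Suppose that $\delta>0$ and that no two zealots are adjacent. A state $\vx$ is the limit of linearly stable steady states $\vx^{(\ell)}\in\cX(\gamma^{(\ell)})$ for some sequence $\gamma^{(\ell)}\to\infty$ if and only if the following statements hold:
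\begin{enumerate}
\item No edge is borderline at $\vx$.
\item Each persuadable node has a path to a zealot that consists of edges that are short at $\vx$.
\item The state $\vx$ belongs to $\cX(\infty)$.
\end{enumerate}
\end{thm}

\begin{proof}
For a set $\cK$ of edges with indicator $k_{ij}$, define $\mT:\R^n\to\R^{\cP}$ by $(\mT\vv)_i=\sum_{j\sim i}k_{ij}(v_j-v_i)$. For $\vv\in V$, we have $-\sum_{i\in\cP}v_i(\mT\vv)_i=\sum_{\{i,j\}\in\cK}(v_j-v_i)^2$. Therefore, $-\mT$ is positive definite on $V$ when every component of the graph $(\cN,\cK)$ contains a zealot.

\medskip
\textbf{Necessity.} Write $\gamma=\gamma^{(\ell)}$, $r_{ij}=x_j^{(\ell)}-x_i^{(\ell)}$, and $w_{ij}=\omega_\gamma(r_{ij})$. After passing to a subsequence, $\gamma\delta\ge1$ and the set $\cK$ of edges with $r_{ij}^2\le\delta$ does not depend on $\ell$. On an edge outside $\cK$, we have $w_{ij}<1/2$, so $\varphi'(r_{ij})<0$ by \eqref{eq:phi}. The indicator vector $\vv$ of a component of $(\cN,\cK)$ without zealots would then satisfy $Q(\vv)\le0$, contrary to Lemma \ref{lm:stable}. Hence every component contains a zealot, and $\mT$ is invertible on $V$.

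We claim that every edge satisfies
\begin{equation}\label{eq:error}
|w_{ij}-k_{ij}|=\frac{1}{1+e^{\gamma|r_{ij}^2-\delta|}}=O(1/\gamma)\,.
\end{equation}
The equality follows from \eqref{eq:omega}, and the bound is clear unless the edge is borderline at $\vx$. If it is borderline, let $i$ be a persuadable endpoint. By \eqref{eq:Q} and \eqref{eq:phi}, the inequality $Q(\ve_i)>0$ implies that $2\gamma r_{ij}^2w_{ij}(1-w_{ij})<s_i<n$. Because $|w_{ij}-k_{ij}|\le2w_{ij}(1-w_{ij})$ and $r_{ij}^2\to\delta>0$, the claim follows.

By \eqref{eq:balance} and \eqref{eq:error},
\[
(\mT\vx^{(\ell)})_i=\sum_{j\sim i}(k_{ij}-w_{ij})\,r_{ij}=O(1/\gamma)\,.
\]
Thus $\mT\vx=\mathbf 0$. Because $\vx^{(\ell)}-\vx\in V$, it follows that $\vx^{(\ell)}-\vx=O(1/\gamma)$. On an edge that is borderline at $\vx$, the exponent $\gamma|r_{ij}^2-\delta|$ would then be bounded, which contradicts \eqref{eq:error}. This proves statement 1. It also shows that $\cK$ is the set of short edges at $\vx$, which yields statements 2 and 3.

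\medskip
\textbf{Sufficiency.} Let $\cK$ be the set of short edges at $\vx$. Use the influence function $\omega_{1/\tau}$ for $\tau>0$ and $\omega_\infty$ for $\tau\le0$. Near a point $(0,r)$ with $r^2\ne\delta$, this is a $C^1$ function of $(\tau,r)$, because $e^{-|r^2-\delta|/\tau}$ and its derivatives tend to $0$ locally uniformly as $\tau\downarrow0$. The map $(g_i)_{i\in\cP}$ is thus $C^1$ near $(0,\vx)$, and it vanishes at that point. Its derivative there with respect to the persuadable opinions is $\mT|_V$, which is invertible by statement 2. The Implicit Function Theorem gives steady states that tend to $\vx$ as $\tau\downarrow0$. Their Hessians tend to the positive-definite matrix $-\mT|_V$, so they are linearly stable for small $\tau$.
\end{proof}

\begin{remark}
The limits in Theorem \ref{thm:stable} have neither borderline edges nor secluded nodes. They are therefore steady states of the standard HK model, and the two definitions of $\mF_\infty$ agree on them.
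\end{remark}

\section{The SBCM on special graph topologies}\label{sec:special}

\subsection{Star graphs}\label{sec:star}

Consider a single persuadable node, with opinion $x$, that is adjacent to several zealots. Two such graphs show that we cannot drop either the convention for secluded nodes or the hypothesis on borderline edges from Theorem \ref{thm:main}.

First, let $\delta=1/4$ and let the zealot opinions be $-1$, $1$, and $1$. The numerator in \eqref{eq:dynamics} is $g(x)=2\varphi(1-x)-\varphi(1+x)$, so $g(0)>0$. As $\gamma\to\infty$,
\[
\frac{\varphi(1+1/\gamma)}{\varphi(1-1/\gamma)}\longrightarrow e^{-4}<\frac12\,,
\]
so $g(-1/\gamma)<0$ for large $\gamma$. There are thus steady states $x_\gamma\in(-1/\gamma,0)$. For large $\gamma$, they lie in $\cS(1/4)$ with $\Delta=2$, and they tend to $0$. At $x=0$, however, the three weights are equal, so $f(0)=1/3$ for every finite $\gamma$. Hence the limit of these steady states is not a zero of the pointwise limit of $\mF_\gamma$. Moreover, $\mF_\gamma$ has no uniform limit on $\cS(1/4)$, because uniform convergence would force $f(x_\gamma)-f(0)\to0$. Lemma 1 of \cite{bcp} therefore fails under either definition of $\mF_\infty$.

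Second, let $\delta=1$ and let the zealot opinions be $-1$ and $1/4$, so that $g(x)=\varphi(1/4-x)-\varphi(1+x)$. For each fixed $\eta\in(0,1/4)$, we have $g(\eta)\to1/4-\eta>0$ and $g(-\eta)\to2\eta-3/4<0$ as $\gamma\to\infty$. Some steady states thus tend to $0$, where one edge is borderline. This limit is not in $\cX(\infty)$, because the sum in \eqref{eq:balance} equals $1/4-1/2$.

\subsection{Graphs with balanced exposure}

For completeness, we read off from Lemma \ref{lm:stable} the echo-chamber criterion of \cite[Theorem 7]{bcp}; the computation is essentially the one in that paper. Suppose that there are two zealots, with opinions $\pm1$, and that both are adjacent to all persuadable nodes. Suppose also that the persuadable subgraph is $d$-regular, with Laplacian $\mL$. By \eqref{eq:balance}, setting all persuadable opinions to $0$ gives a steady state. With $u=\omega_\gamma(0)$ and $v=\omega_\gamma(1)$, equations \eqref{eq:Q} and \eqref{eq:phi} give
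\[
\mH=u\mL+2v\,[1-2\gamma(1-v)]\,\mI\,,\qquad \mS=(du+2v)\,\mI\,.
\]
The directions that do not decay under the linearized dynamics are therefore spanned by the eigenvectors of $\mL$ whose eigenvalues are at most $-2v[1-2\gamma(1-v)]/u$.

\section{Conclusions and discussion}\label{sec:conclusions}

The denominator in the SBCM affects how fast opinions move, but it affects neither the location nor the linear stability of steady states. Once we remove it, the large-$\gamma$ theorem of Brooks, Chodrow, and Porter is a limit of a finite sum, and their small-$\gamma$ theorem follows from convexity. The proof of Theorem \ref{thm:main} uses only that the influence functions converge locally uniformly away from the confidence bound. It thus applies to other sigmoids and to weighted or directed graphs.

Conjecture 1 of \cite{bcp} proposes that, for every HK steady state, some limit of SBCM steady states has the same long edges. Theorem \ref{thm:stable} confirms this for HK steady states that satisfy its statements 1 and 2. Some restriction is necessary. On a path of four persuadable nodes, $(0,0,b,b)$ is an HK steady state when $b^2>\delta$, but the maximum argument in the proof of Theorem \ref{thm:small} shows that every SBCM steady state is a consensus. We have not characterized the limits of unstable steady states. As the star graphs illustrate, these can depend on a balance between exponentially small weights that the HK model does not record.

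\end{document}
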